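\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\KK{\mathbb{K}}
\def\DD{\mathbb{D}}
\def\al{\alpha}
\def\ep{\varepsilon}
\def\Hess{\operatorname{Hess}}
\def\vol{\operatorname{vol}}
\def\dist{\operatorname{dist}}

\begin{document}

\title{Equilibria of point charges with arithmetic data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The best upper bounds for the number of equilibria of $l$ point charges in $\RR^3$ come from B\'ezout's theorem and have order $l^32^l$. We lower the base of the exponential for all configurations whose positions and values are integers with subexponentially many digits, or algebraic numbers of subexponential size. Such a configuration has at most $2^{2l/3+o(l)}$ nondegenerate equilibria, and at most $2^{l/2+o(l)}$ if the charges are positive. The proof shows that an arbitrary real configuration can have many equilibria only if their Hessians are very small, and then applies the product formula.
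\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Place nonzero real charges $\zeta_1,\ldots,\zeta_l$ at distinct points $c_1,\ldots,c_l\in\RR^n$, where $l,n\ge2$. For $\al>0$ their potential is
\begin{equation}\label{pot}
V_\al(x)=\sum_{i=1}^l\zeta_i\rho_i^{-\al},\qquad \rho_i=|x-c_i|^2 .
\end{equation}
The Coulomb potential is the case $n=3$, $\al=\frac12$. The critical points of $V_\al$ are the equilibria of the field. We count the \textbf{nondegenerate} ones, and we allow degenerate ones to be present.

Maxwell \cite[\S113]{Max} asserted a bound which amounts to $(l-1)^2$ in the Coulomb case. It was refuted by Arathoon, Ball and Kvalheim \cite{ABK}, who found five charges with $24$ equilibria. The first general upper bound, $4^{l^2}(3l)^{2l}$, is due to Gabrielov, Novikov and Shapiro \cite{GNS}. For the Coulomb potential it was reduced to a single exponential in \cite{Zol} and \cite{EFO}. For positive charges the best result is the following.

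\begin{theorem}[Enciso--Peralta-Salas \cite{EPS}]\label{th:EPS}
The Coulomb potential of $l$ positive charges has at most $2^{l-4}(l-1)(9l^2+9l+10)$ critical points.
\end{theorem}

The factor $2^l$ appears because the polynomial equations of equilibrium do not see the signs of the square roots $\sqrt{\rho_i}$. B\'ezout's theorem therefore counts the equilibria of all $2^l$ configurations $(\pm\zeta_1,\ldots,\pm\zeta_l)$ together. To do better one must prevent these points from gathering on a single choice of signs. We show that arithmetic prevents it.

\begin{notation}
Suppose that the $\zeta_i$ and the coordinates of the $c_i$ lie in a number field $\KK\subset\RR$. Let $h$ be the absolute logarithmic Weil height of the tuple of all these numbers, see \S\ref{ssec:arith}. The \textbf{size} of the configuration is
$$B=[\KK:\QQ]\,(h+\log 2l).$$
If the data are integers whose largest absolute value is $H$, then $B=\log(2lH)$.
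\end{notation}

\begin{theorem}\label{th:main}
Let $N$ be the number of nondegenerate critical points of $V_\al$ for a configuration of $l$ charges of size $B$.

a) Let $\al=p/q$ with integers $p\ge1$, $q\ge2$. For charges of arbitrary signs,
$$N\le C(n,p,q)\,l^{n+1}B^{1+1/n}\,q^{(1-1/n)l}.$$
In particular, $N\le C\,l^4B^{4/3}\,2^{2l/3}$ for the Coulomb potential.

b) For the Coulomb potential of positive charges,
$$N\le C\,l^5B^2\,2^{l/2}$$
with an absolute constant $C$.
\end{theorem}

\noindent{\it Remark.} No general position is assumed. For example, any $l$ unit charges at lattice points of a cube of side $2^{l^{100}}$ have at most $2^{l/2+o(l)}$ nondegenerate equilibria. This is essentially the square root of the bound in Theorem \ref{th:EPS}.

\smallskip
\noindent{\it Remark.} Theorem \ref{th:main} falls short of a bound polynomial in $l$, which is the main open problem in the subject, see \cite{BKLNZ}. Nor does it lower the bound for the maximum over all real configurations. That maximum is attained on integer data, but we do not control their size. What follows is that a positive integer configuration with $2^{\gamma l}$ nondegenerate equilibria, $\gamma>\frac12$, needs exponentially many digits to be written down.

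\subsection{Many equilibria force small Hessians}

The analytic half of the proof applies to all real data and all real exponents. Fix $b\ge\log 2l$ such that
\begin{equation}\label{spread}
e^{-b}\le|\zeta_i|\le e^b,\qquad e^{-b}\le|c_i-c_j|\le e^b\quad(i\ne j).
\end{equation}
Denote by $N(L)$ the number of critical points at which $|\det\Hess V_\al|\ge e^{-L}$.

\begin{theorem}\label{th:hess}
a) For every $\al>0$ and $L\ge b$,
$$N(L)\le C(n,\al)\,l^2b^2L^{n-1}.$$

b) Consider the Coulomb potential of positive charges, three of which span a triangle of area at least $e^{-b}$. Then for $L\ge lb$,
$$N(L)\le C\,l^4b^2(b+\log L)\,L.$$
\end{theorem}

Approximating $V_\al$ by polynomials of degree $O(L)$ would give the power $L^n$. We save one power because the critical points lie on a complex hypersurface whose local volume is polynomial in $l$ and $b$. In part b) we save a second power. There harmonicity and positivity keep the field from being very small along any piece of a complex surface, and this places the critical points near a complex curve of small area.

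\subsubsection*{Existing literature}
Sharp bounds are known in two special cases. Three positive charges have at most four equilibria for every $\al$; see Moran and Cordella \cite{MC}, who also describe the earlier proofs for the Coulomb potential. A nonconstant restriction of $V_\al$ to a line has at most $2l-1$ critical points \cite{Oli}; see also \cite{BKLNZ}.

The model for Theorem \ref{th:main} is the classical fact that an integer polynomial of degree $D$ with small coefficients has at most about $\sqrt D$ real roots \cite{Schur,ET}. A multivariate version for toric systems is in \cite{DGS}. Estimating all roots at once is the idea behind the Davenport--Mahler--Mignotte bounds \cite{EMT}. It is also known that zeros of a holomorphic map can be counted once their degeneracy is limited, see \cite{LT,BPPSS}, and Lemma \ref{lm:count} is a version of this principle. In the setting of foliations, Binyamini \cite{Bin} combined estimates of this kind with heights.

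The proofs are in \S\ref{sec:proofs}, and \S\ref{sec:rems} lists some questions.

\section{Proofs}\label{sec:proofs}

The letters $C,c$ denote positive constants that depend only on $n$ and $\al$ (on $n,p,q$ in \S\ref{ssec:arith}) and may change from line to line. On $\CC^n$ we write $y\cdot z=\sum y_kz_k$, and $|y|$ is the Hermitian norm. A vector $\nu\neq0$ is \textbf{null} if $\nu\cdot\nu=0$. The closed polydisc $\{\max|y_k|\le r\}$ is denoted by $\DD_r$.

\subsection{Charts}

Assume \eqref{spread}. Put the origin at distance $2e^b$ from $c_1$, so that $e^b\le|c_i|\le3e^b$. Let $d(x)=\min_i|x-c_i|$ and $\theta=1/(100n)$. We use charts $x=\psi(y)$ of two kinds.

An \textbf{affine chart} is centered at a point $x_0$ with $d(x_0)\ge e^{-5b}$ and $|x_0|\le 30e^b/\theta$. For it we set
$$\psi(y)=x_0+Ry,\quad R=\theta d(x_0),\quad a_i=\frac{R(c_i-x_0)}{|c_i-x_0|^2},\quad w_i=\zeta_i|c_i-x_0|^{-2\al}.$$
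For the \textbf{chart at infinity} we set
$$\psi(y)=\frac{Ry}{y\cdot y},\quad R=3e^b/\theta,\quad a_i=\frac{c_i}R,\quad w_i=\zeta_iR^{-2\al}.$$
In an affine chart $|a_i-a_j|=R|c_i-c_j|/(|c_i-x_0||c_j-x_0|)$. Hence in both cases
\begin{equation}\label{data}
e^{-Cb}\le|w_i|\le e^{Cb},\qquad e^{-Cb}\le|a_i|\le\theta,\qquad|a_i-a_j|\ge e^{-Cb}\quad(i\ne j).
\end{equation}

\begin{lemma}\label{lm:cover}
The critical points of $V_\al$ are covered by the images of the real ball $|y|\le\frac1{10}$ in at most $Clb$ charts. For positive charges the affine charts suffice.
\end{lemma}

\begin{proof}
Suppose that a critical point has $d(x)\le e^{-b}/2$. Then all charges but the nearest are at distance at least $e^{-b}/2$, and the balance of forces gives
$$e^{-b}d(x)^{-2\al-1}\le le^b(2e^b)^{2\al+1}.$$
So $d(x)\ge e^{-5b}$ at every critical point.

The chart at infinity covers the region $|x|\ge30e^b/\theta$. Split the remaining critical points according to the nearest charge and the dyadic interval containing $d(x)$. There are at most $Clb$ classes, and each is covered by $C$ affine charts. For positive charges the critical points lie in the convex hull of the $c_i$, where $|x|\le 3e^b$.
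\end{proof}

In a fixed chart put
$$Q_i(y)=1-2a_i\cdot y+|a_i|^2\,y\cdot y,\qquad U=\sum_i w_iQ_i^{-\al}.$$
On $\DD_3$ we have $|Q_i-1|\le\frac12$, so $U$ is holomorphic there. For real $y$, the function $V_\al\circ\psi$ equals $U$ in an affine chart and $|y|^{2\al}U$ at infinity. Accordingly, define
$$F=\kappa\nabla U\qquad\text{or}\qquad F=\kappa\big((y\cdot y)\nabla U+2\al Uy\big),$$
where $\kappa=e^{-Cb}$ is chosen so that $|F|\le\frac12$ on $\DD_3$.

Let $x=\psi(y)$ be a critical point with $|y|\le\frac1{10}$. Then $F(y)=0$. Moreover, $\det DF(y)$ equals $\det\Hess V_\al(x)$ times $\kappa^nR^{2n}$ in an affine chart, and times $\kappa^nR^{2n}|y|^{-2n(1+\al)}$ at infinity. In both cases
\begin{equation}\label{jac}
|\det DF(y)|\ge e^{-Cb}\,|\det\Hess V_\al(x)|.
\end{equation}

The $Q_i$ are affine functions on every null line. This limits the cancellation among the charges.

\begin{lemma}\label{lm:lower}
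In every chart, $|F|\ge e^{-Clb}$ at some point of $\DD_{1/4}$.
\end{lemma}

\begin{proof}
Choose a real unit vector $v$ with $|v\cdot a|\ge c|a|/l$ for each of the $l$ vectors $a=a_1,a_1-a_2,\ldots,a_1-a_l$. This is possible since, for small $c$, each condition excludes less than a fraction $1/l$ of the sphere. Take a real unit vector $v'\perp v$ and put $\nu=v+\sqrt{-1}\,v'$. Then $\nu$ is null and lies in $\DD_1$. With $\beta_i=2a_i\cdot\nu$ we have $|\beta_i|\le1$ and
\begin{equation}\label{null}
u(s):=U(s\nu)=\sum_iw_i(1-\beta_is)^{-\al}=\sum_{k\ge0}\binom{\al+k-1}{k}\Big(\sum_iw_i\beta_i^k\Big)s^k .
\end{equation}
Write $t\prod_{j\ge2}(t-\beta_j)=\sum_{k=1}^l\lambda_kt^k$. Then $\sum|\lambda_k|\le2^l$, and by \eqref{data}
$$\Big|\sum_{k=1}^l\lambda_k\sum_iw_i\beta_i^k\Big|=|w_1\beta_1|\prod_{j\ge2}|\beta_1-\beta_j|\ge e^{-Clb}.$$
The binomial coefficient in \eqref{null} is at least $\al/k$ for $k\ge1$. So $u$ has a Taylor coefficient of order between $1$ and $l$ with modulus at least $e^{-Clb}$.

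In an affine chart $\nu\cdot F(s\nu)=\kappa u'(s)$, and at infinity $v\cdot F(s\nu)=2\al\kappa s\,u(s)$. Cauchy's inequality on the circle $|s|=\frac14$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:hess}.a}

We use three standard facts, see \cite[Ch.~III]{Dem}. Let $X$ be an analytic set of pure dimension $k$ in the interior of $\DD_r$, let $r'<r$, and let $\vol$ denote the volume of real dimension $2\dim_\CC$. The constants may depend on $r$ and $r'$.

\begin{enumerate}
\item[(i)] (Lelong) If a ball of radius $\delta$ is centered on $X$ and lies in $\DD_r$, then the part of $X$ in this ball has volume at least $c\delta^{2k}$.
\item[(ii)] (Chern--Levine--Nirenberg) For a smooth plurisubharmonic function $u$,
$$\int_{X\cap\DD_{r'}}(dd^cu)^k\le C\sup_{\DD_r}|u|^k\,\vol(X).$$
\item[(iii)] (Poincar\'e--Lelong) If $g$ is holomorphic and does not vanish identically on any component of $X$, then
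$$\vol(X\cap\{g=0\}\cap\DD_{r'})\le C\int_X\big|\log|g|\big|\,d\vol.$$
\end{enumerate}

\begin{lemma}\label{lm:area}
Let $f$ be holomorphic with $|f|\le1$ on $\DD_2$, and let $|f(z)|\ge e^{-m}$ for some $z\in\DD_{1/4}$. Then $\vol(\{f=0\}\cap\DD_1)\le Cm$.
\end{lemma}

\begin{proof}
The polydisc $z+\DD_{7/4}$ contains $\DD_{3/2}$ and lies in $\DD_2$. The mean value inequality on it gives $\int_{\DD_{3/2}}|\log|f||\le Cm$. Now apply (iii).
\end{proof}

\begin{lemma}\label{lm:count}
Let $G:\DD_2\to\CC^n$ be holomorphic with $|G|\le1$, and let $L\ge1$. Let $X$ be an analytic set of pure dimension $k$ in the interior of $\DD_{1/4}$. Then $X\cap\DD_{1/8}$ contains at most $CL^k\vol(X)$ zeros of $G$ with $|\det DG|\ge e^{-L}$.
\end{lemma}

\begin{proof}
The first two derivatives of $G$ are bounded by $C$ on $\DD_1$. At each of the given zeros $y_j$ we therefore have $\|DG^{-1}\|\le Ce^L$. Take $\varrho=ce^{-L}$ with $c$ small. Then $G$ is injective on the ball of radius $2\varrho$ about $y_j$, and the image of the ball of radius $\varrho$ contains the ball $\{|w|<\delta\}$, where $\delta=c'e^{-2L}$. This gives disjoint open sets $\Omega_j\ni y_j$ in $\DD_{1/6}$ that $G$ maps biholomorphically onto $\{|w|<\delta\}$.

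The function $u=\log(|G|^2+\delta^2)$ is plurisubharmonic, and $|u|\le CL$. In the coordinates $w=G$ on $\Omega_j$ one has $dd^cu\ge(4\delta^2)^{-1}dd^c|w|^2$. Applying (i) in these coordinates gives $\int_{X\cap\Omega_j}(dd^cu)^k\ge c$. Sum over $j$ and use (ii).
\end{proof}

Fix a chart. By Lemmas \ref{lm:lower} and \ref{lm:area}, some component of $F$ has a zero set of volume at most $Clb$ in $\DD_1$. This hypersurface contains all zeros of $F$. By \eqref{jac} and Lemma \ref{lm:count}, the chart contributes at most $ClbL^{n-1}$ to $N(L)$. Multiplying by the number of charts proves Theorem \ref{th:hess}.a. \qed

\subsection{Proof of Theorem \ref{th:hess}.b}

Now $n=3$, $\al=\frac12$, the charges are positive, and the chart is affine.

The idea is as follows. If the gradient of a nonconstant harmonic function vanishes on a complex surface, then uniqueness for the Cauchy problem makes the surface characteristic. A characteristic surface is ruled by null lines. But the potential of positive non-collinear charges is not constant on any null line in the chart. We make each step quantitative and integrate the resulting estimate over a hypersurface.

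\subsubsection{Null lines}

We say that a holomorphic function $P$ on $\DD_2$ has \textbf{property $(*_m)$} if the following holds. For every $z\in\DD_1$ and every null vector $\nu$ with $|\nu|=1$, the function $s\mapsto P(z+s\nu)$ has a Taylor coefficient of order between $1$ and $l$ with modulus at least $e^{-m}$.

We need Tur\'an's second main theorem, see \cite[Ch.~5]{Mon}: if $1=|z_1|\ge\cdots\ge|z_l|$, then for all complex $\omega_i$
\begin{equation}\label{turan}
\max_{1\le k\le l}\Big|\sum_i\omega_iz_i^k\Big|\ge(8e)^{-l}\min_{1\le j\le l}|\omega_1+\cdots+\omega_j|.
\end{equation}

\begin{lemma}\label{lm:null}
The function $\kappa U$ has property $(*_m)$ with $m=Clb$.
\end{lemma}

\begin{proof}
We have $U(z+s\nu)=\sum\omega_i(1-\beta_is)^{-1/2}$, where
$$\omega_i=w_iQ_i(z)^{-1/2},\qquad\beta_i=\frac{2|a_i|^2}{Q_i(z)}\;\nu\cdot\Big(\frac{c_i-x_0}R-z\Big).$$
Since $w_i>0$ and $|Q_i-1|\le\frac12$, each $\omega_i$ has real part at least $e^{-Cb}$. The same then holds for any nonempty sum of them.

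For a real vector $v$, the number $\sqrt2\,|\nu\cdot v|$ is the length of the projection of $v$ to the plane spanned by $\operatorname{Re}\nu$ and $\operatorname{Im}\nu$. Hence
$$|v_1\times v_2|\le\sqrt2\,\big(|\nu\cdot v_1||v_2|+|v_1||\nu\cdot v_2|\big).$$
Apply this to two sides of the triangle of area at least $e^{-b}$. We get $|\nu\cdot(c_i-c_j)|\ge e^{-Cb}$ for some $i,j$, and therefore $\max|\beta_i|\ge e^{-Cb}$. Now order the $\beta_i$ by decreasing modulus, apply \eqref{turan} to $z_i=\beta_i/\beta_1$, and expand as in \eqref{null}.
\end{proof}

\subsubsection{The gradient is not small along a surface}

Write $y=(y',y_3)$ with $y'\in\CC^2$.

\begin{lemma}\label{lm:surface}
Let $P$ be holomorphic on $\DD_2$, with $\sum_k\partial_k^2P=0$, $|\nabla P|\le1$ and property $(*_m)$, $m\ge1$. Let $\phi$ be holomorphic on a ball of radius $r\le\frac12$ in $\CC^2$, with graph contained in $\DD_1$. If $\ep$ is the supremum of $|\nabla P|$ on this graph, then
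$$\log(1/\ep)\le Cl\big(m+l\log(l/r)\big).$$
\end{lemma}

\begin{proof}
Put $A=l/r\ge4$. Constants will be absorbed into powers of $A$. Let $z'$ be the center of the ball, and set
$$\Phi=y_3-\phi(y'),\qquad\chi=\nabla\Phi\cdot\nabla\Phi=1+\nabla\phi\cdot\nabla\phi .$$
On the concentric ball of radius $3r/4$, the derivatives of $\phi$ of order at most $3$ are bounded by $A^C$. Let $\eta$ be the maximum of $\min(|\chi|,1)$ on the closed concentric ball of radius $r/2$. We prove two inequalities:
\begin{gather}
e^{-m}\le A^{Cl}(\ep+\eta),\label{char}\\
e^{-m}\le(A/\eta)^{Cl}\ep\quad\text{if }\eta>0.\label{nonchar}
\end{gather}
They imply the lemma. Indeed, by \eqref{char} one of $\ep,\eta$ is at least $\frac12e^{-m}A^{-Cl}$. If it is $\eta$, substitute this into \eqref{nonchar}.

\smallskip
\emph{Proof of \eqref{char}.} We may assume $\eta\le\frac12$. Let $z=(z',\phi(z'))$, and solve $\dot\gamma=\nabla\Phi(\gamma)$ with $\gamma(0)=z$. For complex $|s|\le s_0=A^{-C}$ the solution exists and projects into the ball of radius $r/4$. Along it,
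$$\frac d{ds}\Phi(\gamma)=\chi,\qquad\ddot\gamma=\tfrac12\nabla\chi .$$
By Cauchy's inequality $|\nabla\chi|\le A^C\eta$ there. So $\gamma(s)$ is within $A^C\eta$ both of the graph and of the point $z+s\nabla\Phi(z)$.

Replace the last coordinate of $\nabla\Phi(z)$, which is $1$, by $\sqrt{1-\chi(z')}$. This gives a null vector $\nu$ with $|\nu-\nabla\Phi(z)|\le\eta$ and $\frac12\le|\nu|\le A^C$. For $|s|\le s_0$ the point $z+s\nu$ lies in $\DD_{3/2}$ and within $A^C\eta$ of the graph. The second derivatives of $P$ are bounded on $\DD_{3/2}$, so
$$|\nabla P(z+s\nu)|\le\ep+A^C\eta\qquad(|s|\le s_0).$$
Cauchy's inequality and $(*_m)$ now give \eqref{char}.

\smallskip
\emph{Proof of \eqref{nonchar}.} Let $\eta$ be attained at $z_1'$, and put $z_1=(z_1',\phi(z_1'))$. On a ball of radius $r_1=\eta A^{-C}$ about $z_1'$ we have $|\chi|\ge\eta/2$. Write
$$\widetilde P(y',t):=P(y',\phi(y')+t)-P(z_1)=\sum_{k\ge0}u_k(y')\frac{t^k}{k!}.$$
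On this ball $|u_0|,|u_1|\le A^C\ep$. The Laplace equation takes the form
$$\chi\,u_{k+2}=2\nabla\phi\cdot\nabla u_{k+1}+(\Delta'\phi)\,u_{k+1}-\Delta'u_k,\qquad\Delta'=\partial_1^2+\partial_2^2 .$$
Apply this recursion $l-1$ times, using Cauchy's inequality and shrinking the radius by $r_1/(2l)$ at each step. Each step costs a factor $(A/\eta)^C$. Thus $|u_k|\le(A/\eta)^{Cl}\ep$ for $k\le l$ on the ball of radius $r_1/2$. A bound of the same form follows for all Taylor coefficients of $\widetilde P$ at $(z_1',0)$ of total order at most $l$.

For a unit null vector $\nu=(\nu',\nu_3)$ we have
$$P(z_1+s\nu)-P(z_1)=\widetilde P\big(z_1'+s\nu',\Phi(z_1+s\nu)\big).$$
The coefficients of $s,\ldots,s^l$ do not change if $\widetilde P$ is replaced by its Taylor polynomial of degree $l$. After this replacement, the right side is at most $(A/\eta)^{Cl}\ep$ for $|s|\le A^{-C}$. Cauchy's inequality and $(*_m)$ give \eqref{nonchar}.
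\end{proof}

\subsubsection{Integration over a hypersurface}

\begin{lemma}\label{lm:integral}
Let $P$ be as in Lemma \ref{lm:surface}, with $m\le Clb$. Let $X=\{f=0\}\subset\CC^3$ be an algebraic surface of degree at most $T$, where $T\ge2$, with $\vol(X\cap\DD_1)\le Clb$. Then
$$\int_{X\cap\DD_{1/2}}\log\frac1{|\nabla P|}\,d\vol\le Cl^3b\,(b+\log T).$$
\end{lemma}

\begin{proof}
The volume form of $X$ is the sum of the pullbacks of Lebesgue measure under the three coordinate projections to $\CC^2$. It is enough to treat the projection $y\mapsto y'$. We may assume that $f$ is squarefree. We may also assume that it depends on $y_3$, since otherwise the pullback vanishes.

Choose $t_1\in[1,2]$ and $t_2\in[-2,-1]$ with $f(y',t_j)\not\equiv0$. Let $Y\subset\CC^2$ be the union of the zero sets of these two polynomials, of the leading coefficient of $f$ in $y_3$, and of its discriminant in $y_3$. It is empty or a curve of degree at most $CT^2$. Its area in a fixed ball is at most $CT^2$. So by (i) its $s$-neighborhood meets the unit bidisc in a set of volume at most $CT^2s^2$.

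Over any ball disjoint from $Y$, the surface $X$ consists of at most $T$ holomorphic graphs $y_3=\phi(y')$. Each $\phi$ omits the values $t_1$ and $t_2$.

Cover the complement of $Y$ in the bidisc of radius $\frac12$ by Whitney cubes $W$. Their interiors are disjoint, and the diameter $r_W$ is comparable to $c_0\min(1,\dist(W,Y))$, where $c_0$ is a small constant. Call a branch $\phi$ over $W$ \emph{relevant} if $|\phi|\le\frac12$ somewhere on $W$, and let $k_W\le T$ be the number of relevant branches. If $c_0$ is small, Schottky's theorem and the Schwarz lemma, applied on complex lines, show that a relevant branch has $|\phi|\le1$ on the ball of radius $4r_W$ concentric with $W$. Its graph over this ball lies in $\DD_1$. In particular, with $|W|$ the volume of $W$,
\begin{equation}\label{sum}
\sum_Wk_W|W|\le\vol(X\cap\DD_1)\le Clb .
\end{equation}

For a relevant branch, the function $\log|\nabla P(y',\phi(y'))|$ is subharmonic and nonpositive on that ball. By Lemma \ref{lm:surface} it is at least $-Cl^2(b+\log(1/r_W))$ at some point within $r_W$ of the center. The ball of radius $2r_W$ about this point contains $W$, and the mean value inequality on it gives
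$$\int_W\log\frac1{|\nabla P(y',\phi(y'))|}\le Cl^2\Big(b+\log\frac1{r_W}\Big)|W| .$$

Sum this over all cubes and relevant branches. By \eqref{sum}, the cubes with $r_W\ge T^{-2}$ contribute at most $Cl^3b(b+\log T)$. The cubes with $r_W\le s$ have total volume at most $CT^2s^2$. Summing over dyadic $s\le T^{-2}$, the remaining cubes contribute at most $Cl^2T^{-1}(b+\log T)$.
\end{proof}

\subsubsection{Completing the proof}

Suppose the chart contains $M\ge1$ of the critical points counted by $N(L)$, where $L\ge lb$. Let $P$ be the Taylor polynomial of $\kappa U$ of degree $T=\lceil C_1L\rceil$. It is harmonic, and $|\nabla P-F|\le C(2/3)^T$ on $\DD_2$. For a large constant $C_1$ this has three consequences.

\begin{enumerate}
\item We have $|\nabla P|\le1$ on $\DD_2$, and by Lemma \ref{lm:null} the polynomial $P$ has property $(*_m)$ with $m=Clb$.
\item By Lemmas \ref{lm:lower} and \ref{lm:area}, the zero set $X$ of some component of $\nabla P$ satisfies $\vol(X\cap\DD_1)\le Clb$.
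\item The map $\nabla P$ has at least $M$ zeros in $\DD_{1/8}$ with Jacobian at least $e^{-CL}$ in modulus. This follows from \eqref{jac}, the inverse function estimates in the proof of Lemma \ref{lm:count}, and Rouch\'e's theorem.
\end{enumerate}

The mean of $\log|v\cdot\nabla P|$ over unit vectors $v\in\CC^3$ is $\log|\nabla P|-C$. So by Lemma \ref{lm:integral} there is a unit vector $v$ such that $g=v\cdot\nabla P$ satisfies
$$\int_{X\cap\DD_{1/2}}\big|\log|g|\big|\,d\vol\le Cl^3b\,(b+\log L).$$
In particular, $g$ does not vanish identically on any component of $X$ inside $\DD_{1/2}$. By (iii), the curve $X\cap\{g=0\}$ has area at most $Cl^3b(b+\log L)$ in $\DD_{1/4}$. It contains the zeros of $\nabla P$, so Lemma \ref{lm:count} with $k=1$ gives
$$M\le Cl^3b\,(b+\log L)\,L .$$
Multiplying by the number of charts proves Theorem \ref{th:hess}.b. \qed

\subsection{Proof of Theorem \ref{th:main}}\label{ssec:arith}

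\subsubsection{The arithmetic B\'ezout inequality}

The Weil height of a tuple $\xi=(\xi_1,\ldots,\xi_k)$ with entries in a number field $E$ is
$$h(\xi)=\frac1{[E:\QQ]}\sum_v[E_v:\QQ_v]\log\max(1,|\xi_1|_v,\ldots,|\xi_k|_v),$$
where $v$ runs over the places of $E$. It does not depend on $E$ and is invariant under conjugation. By the product formula, every nonzero $\gamma\in\KK$ satisfies
\begin{equation}\label{liouville}
\big|\log|\gamma|\big|\le[\KK:\QQ]\,h(\gamma).
\end{equation}

\begin{theorem}[Krick--Pardo--Sombra {\cite[\S2.2]{KPS}}]\label{th:KPS}
Let $f_1,\ldots,f_k$ be polynomials in $k$ variables with algebraic coefficients, of degrees $d_1,\ldots,d_k\ge1$. Let $h_0$ be the height of the tuple of all their coefficients, and let $\Xi$ be the set of their isolated common zeros in $\CC^k$. Then
$$\sum_{\xi\in\Xi}h(\xi)\le d_1\cdots d_k\;k\,\big(h_0+2\log(k+1)\big).$$
\end{theorem}

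In \cite{KPS} the bound is given for the height of the whole zero set. That height is a sum of nonnegative contributions of the components, and an isolated point contributes at least its Weil height.

\subsubsection{The product of the Hessians}

\begin{proposition}\label{pr:arith}
Let $\al=p/q$ with $q\ge2$, and let the configuration have size $B$. Then $N\le Cl^nq^l$, and
$$\Lambda:=\sum_x\log^+\frac1{|\det\Hess V_\al(x)|}\le C\,l^{n+2}B\,q^l,$$
where the sum is over the nondegenerate critical points.
\end{proposition}

\begin{proof}
Introduce variables $t_1,\ldots,t_l$ and $w$, and consider the polynomial matrix
$$\mathcal H=\sum_i\zeta_i\big(4\al(\al+1)(x-c_i)(x-c_i)^{\top}-2\al\rho_iI\big)\prod_{j\ne i}t_j^{p+2q}.$$
When $t_i=\rho_i^{1/q}$ it equals $(t_1\cdots t_l)^{p+2q}\Hess V_\al$. Consider the following $k=l+n+1$ equations in $(x,t,w)$:
\begin{gather*}
t_i^q=\rho_i\quad(1\le i\le l),\qquad\sum_i\zeta_i(x-c_i)\prod_{j\ne i}t_j^{p+q}=0,\\
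w\det\mathcal H=(t_1\cdots t_l)^{n(p+2q)}.
\end{gather*}
A nondegenerate critical point gives a solution with $t_i>0$ and $w=1/\det\Hess V_\al$. This solution is isolated in $\CC^k$. Indeed, near it the first and last equations express $t$ and $w$ as holomorphic functions of $x$, and the middle ones become $\nabla V_\al=0$.

The first $l$ equations have degree $q$, and the other $n+1$ have degree at most $Cl$. B\'ezout's inequality for the first $l+n$ equations gives $N\le Cl^nq^l$.

The coefficients of the system are polynomials of degree at most $3n$ in the data. These polynomials have rational coefficients, with a common denominator at most $C$ and absolute values summing to at most $Cl^n$. Hence $h_0\le C(h+\log2l)$, and Theorem \ref{th:KPS} yields
$$\sum_{\xi\in\Xi}h(\xi)\le Cl^{n+2}q^l(h+\log2l).$$

The set $\Xi$ is a union of orbits of $\operatorname{Gal}(\overline\QQ/\KK)$. The orbit $O$ of a point $\xi$ corresponds to the embeddings $\KK(\xi)\to\CC$ that fix $\KK$. Keeping only these embeddings in the definition of $h(\xi)$, we get
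$$\sum_{\xi'\in O}\log^+|w(\xi')|\le[\KK(\xi):\QQ]\,h(\xi)=[\KK:\QQ]\sum_{\xi'\in O}h(\xi').$$
Summing over the orbits gives the bound for $\Lambda$.
\end{proof}

\subsubsection{Final count}

We may assume $N\ge1$. Apply \eqref{liouville} to the numbers $\zeta_i$ and $|c_i-c_j|^2$. This shows that \eqref{spread} holds with $b=CB$. In the same way, for $n=3$ any three non-collinear charges span a triangle of area at least $e^{-b}$.

At most $\Lambda/L$ nondegenerate critical points have $|\det\Hess V_\al|<e^{-L}$. Therefore
\begin{equation}\label{half}
N\le2N(L)\qquad\text{for all }L>0\text{ with }L\ge2\Lambda/N .
\end{equation}

\smallskip
a) If $B^{n+1}>q^l$, the claim follows from $N\le Cl^nq^l$. Otherwise, apply \eqref{half} and Theorem \ref{th:hess}.a with $L=\max(b,2\Lambda/N)$. If $L=2\Lambda/N$, then
$$N^n\le Cl^2B^2\Lambda^{n-1}\le Cl^{n(n+1)}B^{n+1}q^{(n-1)l}.$$
If $L=b$, then $N\le Cl^2B^{n+1}\le Cl^2B^{1+1/n}q^{(1-1/n)l}$. Both cases give the claim.

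\smallskip
b) Suppose first that the charges are collinear. Then the critical points lie on the segments between consecutive charges. The potential is strictly convex on each segment, so $N\le l-1$.

Suppose now that they are not collinear. If $B^2>2^{l/2}$, the claim follows from $N\le Cl^32^l$. Otherwise, apply \eqref{half} and Theorem \ref{th:hess}.b with $L=\max(lb,2\Lambda/N)$. If $L=2\Lambda/N$, then $b+\log L\le ClB$, and
$$N^2\le Cl^5B^3\Lambda\le Cl^{10}B^42^l .$$
If $L=lb$, then $N\le Cl^5B^4\le Cl^5B^22^{l/2}$. This proves Theorem \ref{th:main}. \qed

\section{Remarks and problems}\label{sec:rems}

{\it Remark 1.} Is the largest number of nondegenerate equilibria of $l$ charges attained, up to a factor $2^{o(l)}$, by a configuration of size $2^{o(l)}$? If so, the exponents of Theorem \ref{th:main} hold for all real configurations.

\medskip
{\it Remark 2.} In the proof of Theorem \ref{th:hess}.b, positivity is used only in Lemma \ref{lm:null} and to discard the chart at infinity. Does the bound $(lB)^C2^{l/2}$ hold for Coulomb charges of both signs? For the critical points of the restriction of the potential to a coordinate plane containing all the charges, it does, by Theorem \ref{th:main}.a with $n=2$.

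\medskip
{\it Remark 3.} A bound polynomial in $l$ and also uniform in $\al$, as the bound of \cite{GNS} is, would give a polynomial fewnomial bound in $n$ variables. Indeed, let $f_1,\ldots,f_n$ be real linear combinations of $t$ exponentials $e^{a\cdot x}$. Each nondegenerate common zero is a nondegenerate minimum of $\sum f_k^2$, which has at most $t^2$ terms. After multiplying the $f_k$ by a common exponential, we may assume that all exponents in this sum are nonzero. For $c=2\al a/|a|^2$ one has
$$|c|^{2\al}|x-c|^{-2\al}\longrightarrow e^{a\cdot x}\qquad(\al\to\infty),$$
locally uniformly with all derivatives. So for large $\al$ these minima persist as nondegenerate equilibria of at most $t^2$ charges.

\end{document}
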